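\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nn}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ch}{\mathcal{C}h}
\newcommand{\simp}{\mathcal{S}(B)}
\newcommand{\wS}[1][\bullet]{wS_{#1}}
\newcommand{\TP}[1][\bullet]{\mathcal{T}_{#1}\mathcal{P}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\ts}{t^{s}_{4k}}
\newcommand{\tik}{t^{\mathit{IK}}_{4k}}

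\title{Higher torsion invariants and disc bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badzioch, Dorabia{\l}a, Klein, and Williams proved that the smooth Dwyer-Weiss-Williams
torsion satisfies Igusa's axioms and is a non-zero multiple of the Igusa-Klein torsion.
We give a short proof of their theorem. Additivity follows from d\'evissage, and the
transfer axiom then follows from a dimension count on disc bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth bundle of compact manifolds can be trivial as a fibration without being trivial
as a smooth bundle. Higher torsion invariants are family versions of Reidemeister torsion
which record such differences in the real cohomology of the base. They have been obtained
from analysis by Bismut and Lott \cite{BL}, from fiberwise Morse theory by Igusa and Klein
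\cite{IgBook, Klein}, and from the algebraic $K$-theory of spaces by Dwyer, Weiss, and
Williams \cite{DWW}. The three definitions have little in common, and relating them is a
basic problem of the subject.

Igusa \cite{IgAx} singled out two properties, additivity and transfer, and classified the
characteristic classes of unipotent bundles which have both. Badzioch, Dorabia{\l}a, and
Williams \cite{BDW} extracted from the smooth Dwyer-Weiss-Williams torsion a characteristic
class $\ts$ of unipotent bundles. Together with Klein they then proved

\begin{theorem}[{\cite{BDKW}}; cf. Theorem \ref{MAIN}]
\label{INTRO MAIN}
For every $k>0$ the class $\ts$ is an exotic higher torsion invariant, and it is a non-zero
multiple of the Igusa-Klein torsion $\tik$.
\end{theorem}

The proof in \cite{BDKW} checks the axioms one at a time. Additivity requires filling
diagrams of homotopies which compare the passage to homology with short exact sequences.
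The transfer axiom requires a secondary transfer between Whitehead spaces and a second set
of such diagrams. Igusa's classification then gives proportionality, and work of B\"okstedt
and Waldhausen on $G/O$ shows that the constant is not zero. The secondary transfer was
later extended to all unipotent bundles by Badzioch and Dorabia{\l}a \cite{BD}, and Ohrt
\cite{Ohrt1} adapted the verification of the axioms to twisted coefficients. The preprint
\cite{Ohrt2} compares the two torsions directly, by building a common model for their
Whitehead spaces.

The proof given here rests on two observations. The first is that the transfer axiom does
not have to be checked.

\begin{theorem}[cf. Theorem \ref{UNIQUE}]
\label{INTRO UNIQUE}
Every additive exotic characteristic class of unipotent bundles in degree $4k>0$ is a
multiple of $\tik$.
\end{theorem}

Indeed, by coning off maps from product bundles one can turn any unipotent bundle into a
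disc bundle, and stable disc bundles over $S^{4k}$ form a group of rank one. The strategy of
reducing to disc bundles and of killing the homology of the fiber is taken from Igusa's
proof of his classification \cite{IgAx}. He uses the transfer axiom to compute an invariant
on Hatcher's disc bundles, and B\"okstedt's theorem \cite{Bok} to know that these generate
rationally. A dimension count needs neither step.

The second observation is that the algebraic contraction, which enters the definition of
$\ts$, comes from a path in the $K$-theory of unipotent complexes over the base. This
$K$-theory is just $K(\R)$, so the choice of the path does not matter. No homotopies have
to be compared, and additivity is read off from a $2$-simplex. The $K$-theory computation is
known (see \cite[Thm.~4.8]{AGH} and \cite[\S5]{BuL}), and we recall how it follows from
d\'evissage and the theorem of the heart.

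The remaining inputs are the basic properties of $\tik$ and the rational computation of the
stable $h$-cobordism space of a point. The earlier proof depends on both. We use the second
twice, for the dimension count and for non-triviality. We do not use Igusa's classification,
B\"okstedt's theorem, or any result of \cite{BDKW}. Our argument does not determine the
constant in Theorem \ref{INTRO MAIN}, nor does it reprove the transfer formulas for bundles
other than sphere bundles which are by-products of \cite{BDKW, BD}.

\begin{nn}{\bf Organization of the paper.}
Section \ref{AXIOMS SEC} lists the axioms, and Section \ref{WAL SEC} collects what we need
from $K$-theory. In Section \ref{DWW SEC} we recall the definition of $\ts$ and state the
main theorem. Its proof has three parts: additivity (Section \ref{ADD SEC}), uniqueness
(Section \ref{UNIQUE SEC}), and non-triviality (Section \ref{NONTRIV SEC}).
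\end{nn}

\begin{nn}{\bf Terminology and notation.}\label{NOTATION}\newline
$\bullet$ A \emph{bundle} $E\to B$ is a smooth fiber bundle whose base and fiber are compact
manifolds, possibly with boundary. The base is connected; otherwise one works on each
component. We write $F$ for the fiber, $F_b$ for the fiber over $b$, and $\partial^vE$ for
the union of the boundaries of the fibers. Corners are rounded when necessary. As in
\cite{IgAx}, the vertical tangent bundle $T^vE$ is assumed to be orientable (but see Remark
\ref{ORIENT}).\newline
$\bullet$ A \emph{thickening} of $E$ is a closed fiberwise tubular neighborhood
$N\subset B\times\R^m$ of a fiberwise embedding of $E$. Thus $N$ is an orientable linear disc
bundle over $E$. Any two thickenings become isotopic after multiplying them by discs.\newline
$\bullet$ We fix $k>0$ and put $I=[0,1]$. Chains have real coefficients.
\end{nn}

\section{Igusa's axioms}
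\label{AXIOMS SEC}

A representation of a group is \emph{unipotent} if it has a finite filtration whose quotients
are trivial representations. This property passes to subrepresentations, quotients, and
extensions.

\begin{definition}
A bundle $E\to B$ is \emph{unipotent} if $H_*(F;\R)$, or equivalently $H_*(F;\Q)$, is a
unipotent representation of $\pi_1B$. A \emph{characteristic class} $t$ in degree $4k$ assigns
to each unipotent bundle a class $t(E)\in H^{4k}(B;\R)$, compatibly with pullback along smooth
maps $B'\to B$.
\end{definition}

A product bundle is pulled back from a point, so $t$ vanishes on it.

\begin{definition}[\bf Additivity Axiom]
\label{ADD DEF}
Let $E_0,E_1,E_2$ be unipotent bundles over $B$, with $E_0$ embedded as a codimension zero
subbundle of both $\partial^vE_1$ and $\partial^vE_2$. The class $t$ is \emph{additive} if in
every such situation
$$t(E_1\cup_{E_0}E_2)=t(E_1)+t(E_2)-t(E_0).$$
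\end{definition}

The union is unipotent by the Mayer-Vietoris sequence. The additivity axiom of \cite{BDKW} is
the special case $E_0=\partial^vE_1=\partial^vE_2$.

\begin{definition}[\bf Transfer Axiom]
The class $t$ satisfies the \emph{transfer axiom} if for every unipotent bundle $E\to B$ and
every oriented linear $S^n$-bundle $D\to E$
$$t(D\to B)=\chi(S^n)\,t(E\to B)+tr^E_B\,t(D\to E),$$
where $tr^E_B$ is the Becker-Gottlieb transfer.
\end{definition}

\begin{definition}
A \emph{higher torsion invariant} is a characteristic class which satisfies both axioms. A
characteristic class is \emph{exotic} if $t(D\to B)=t(E\to B)$ for every unipotent bundle
$E\to B$ and every oriented linear disc bundle $D\to E$.
\end{definition}

All that we need to know about the Igusa-Klein torsion is the following.

\begin{theorem}[Igusa]
\label{IK THM}
The class $\tik$ is an exotic higher torsion invariant. It is non-zero on the Hopf circle
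bundle over $\mathbb{CP}^{2k}$.
\end{theorem}

In the numbering of the arXiv version of \cite{IgAx}, the axioms are Theorem 2.3 and
Propositions 4.4 and 4.5, and the value on the circle bundle is Proposition 3.6. Exoticness
follows from Propositions 3.6 and 4.5 and Theorem 6.1.

\section{Waldhausen $K$-theories}
\label{WAL SEC}

\begin{nn}{\bf Waldhausen categories.}
\label{WAL CAT}
The $K$-theory of a Waldhausen category $\mathcal C$ is $K(\mathcal C)=\Omega|\wS\mathcal C|$
\cite{Wal85}. An object of $\mathcal C$ gives a point of $K(\mathcal C)$, and a weak equivalence
gives a path. A cofibration sequence $x'\rightarrowtail x\twoheadrightarrow x''$ gives a
$2$-simplex in $|\wS\mathcal C|$, hence a path from $x$ to $x'+x''$. These constructions are
natural for exact functors.

Let $\Ch$ be the category of real chain complexes with finite dimensional total homology, with
monomorphisms as cofibrations and quasi-isomorphisms as weak equivalences. We put
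$K(\R)=K(\Ch)$.
\end{nn}

\begin{nn}{\bf Unipotent complexes.}
Let $\simp$ be the category of smooth singular simplices of $B$. We identify $|\simp|$ with $B$
up to homotopy, and write $X^B$ for the space of maps $|\simp|\to X$. If a functor
$C\colon\simp\to\Ch$ takes all morphisms to quasi-isomorphisms, then its homology is a
representation of $\pi_1B$. Let $\UU(B)$ be the category of those $C$ for which this
representation is unipotent. It is a Waldhausen category, with cofibrations and weak
equivalences defined objectwise.

Constant functors, and the evaluation functors $\simp\times\wS[r]\UU(B)\to\wS[r]\Ch$, give
infinite loop maps
$$K(\R)\overset{c}{\longrightarrow}K(\UU(B))\overset{e}{\longrightarrow}K(\R)^B.$$
Their composite is the inclusion of the constant maps.
\end{nn}

\begin{lemma}
\label{DEVISSAGE}
The map $c$ is a weak equivalence.
\end{lemma}

\begin{proof}
Inverting the weak equivalences in $\UU(B)$ gives the stable $\infty$-category of local systems
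of complexes on $B$ with finite dimensional unipotent homology. This does not change the
$K$-theory \cite[\S7]{BGT}. Objectwise truncation is a bounded $t$-structure, whose heart is
the abelian category of finite dimensional unipotent representations of $\pi_1B$. By the
theorem of the heart \cite{Bar}, a stable $\infty$-category with a bounded $t$-structure has
the same connective $K$-theory as its heart. Applying this to $B$ and to a point, we identify
$c$ with the map induced by the inclusion of trivial representations into unipotent ones.
The former are closed under subobjects, quotients, and finite sums, and each of the latter has
a finite filtration with trivial quotients. Hence Quillen's d\'evissage theorem
\cite[\S5, Thm.~4]{Qui} shows that this map is a weak equivalence.
\end{proof}

\begin{nn}{\bf Partitions.}
\label{PART}
We recall the model of $\Omega^\infty\Sigma^\infty S^0$ on which $\ts$ is based
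(\cite{Wal82}, \cite[\S3]{BDW}; see also \cite[\S2]{Ohrt1}). Let
$O=I^m\times[0,\frac13]\subset I^m\times I$. A \emph{partition} is a compact codimension zero
submanifold $M\subset I^m\times I$ which contains $O$ and agrees with $O$ near the boundary of
the cube. (In \cite{BDW} a partition carries a transverse vector field, used to smooth its
corners. We round the corners and take the normal field.) \emph{Stabilization} increases $m$ by
one and replaces $M$ with $O\cup(M\times[\frac13,\frac23])$.

For all $j$ and $m$, Thomason's construction gives a simplicial category whose objects in degree
$r$ are the chains $M_0\subset\dots\subset M_r$ of bundles of partitions over $\Delta^j$. Let
$\TP$ be the homotopy colimit over $j$ and $m$, formed as a Grothendieck construction. Apart
from simplicial operators and stabilization, the only morphisms that we will use are the
\emph{excisions} in $\TP[1]$. These are the inclusions
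\begin{equation}
\label{EXCISION}
(M_0\subset M_1)\to(M_0'\subset M_1')\quad\text{with}\quad
M_0'\cap M_1=M_0,\quad M_0'\cup M_1=M_1'.
\end{equation}
Put $\mathbf Q=|\TP|/|\TP[0]|$ and $Q=\Omega\mathbf Q$. Then
$Q\simeq\Omega^\infty\Sigma^\infty S^0$. A pair $M_0\subset M_1$ of bundles of partitions over
$B$ gives a functor $\simp\to\TP[1]$, $\sigma\mapsto(\sigma^*M_0\subset\sigma^*M_1)$, and so a
point $f(M_1,M_0)\in Q^B$.

The relative singular complexes of the total spaces in a chain define a simplicial functor
$\TP\to\wS\Ch$. It induces the \emph{linearization} $\ell\colon Q\to K(\R)$, a map of infinite
loop spaces. Let $\Wh$ be the homotopy fiber of $\ell$. The higher homotopy groups of $Q$ are
finite, so $\pi_{4k}\Wh\otimes\Q\cong K_{4k+1}(\R)\otimes\Q$. We denote by $\beta$ the primitive
real cohomology class of degree $4k$, on the identity component of $\Wh$, whose value on this
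group is the Borel regulator.
\end{nn}

\begin{nn}{\bf $h$-cobordisms.}
\label{HCOB}
The partitions of $I^m\times I$ which are $h$-cobordisms form a classifying space $\HH_m$ for
bundles of $h$-cobordisms on $D^m$. For $m\geq5$ such a bundle is the same as a smooth
$D^{m+1}$-bundle together with a fiberwise embedding of $B\times D^m$ into its vertical
boundary. In these terms stabilization is the product with $I$. Boundary connected sum makes
the stable space $\HH=\operatorname{hocolim}_m\HH_m$ a connected, homotopy associative
$H$-space.

Regarding partitions as retractive spaces, one factors $\ell$ as
$$Q\overset{a}{\longrightarrow}A(*)\longrightarrow K(\Z)\longrightarrow K(\R).$$
Sending $M$ to the pair $O\subset M$ gives a map $\HH\to Q$. Its composite with $a$ is
null-homotopic by means of the homotopy equivalences $O\to M$. We obtain maps
$\HH\to\operatorname{hofib}(a)\to\Wh$, and we call their composite $w$.
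\end{nn}

\begin{theorem}[Waldhausen, Borel]
\label{WB THM}\
\begin{enumerate}
\item[(i)] The map $\HH\to\operatorname{hofib}(a)$ is a weak equivalence
\textup{(\cite[Thm.~1 and \S5]{Wal82}; see also \cite{WJR})}.
\item[(ii)] The map $A(*)\to K(\Z)$ is a rational equivalence \cite[Prop.~2.2]{Wal78}.
\item[(iii)] The group $K_{4k+1}(\Z)$ has rank one, and the Borel regulator is non-zero on it
\cite{Borel}.
\end{enumerate}
\end{theorem}

Since the higher homotopy groups of $Q$ are finite, (i) and (ii) identify
$\pi_{4k}\HH\otimes\Q$ with $K_{4k+1}(\Z)\otimes\Q$, and $w_*$ with the map to
$K_{4k+1}(\R)\otimes\Q$. This gives the following, whose first half goes back to Farrell and
Hsiang \cite{FH}.

\begin{corollary}
\label{RANK}
The group $\pi_{4k}\HH$ has rank one, and $w^*\beta$ is non-zero on it.
\end{corollary}

\section{The smooth torsion of Dwyer-Weiss-Williams}
\label{DWW SEC}

We recall the definition of $\ts$ from \cite[\S\S4--7]{BDW}; a summary is in \cite[\S4]{BDKW}.
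There one first constructs a map to a Whitehead space of $E$, and then passes to $\Wh$ along the
augmentation $E\to *$. Only the composite is needed here. It is made of a map to $Q$, which
comes from the smooth structure, and of a contraction of its image in $K(\R)$, which comes from
unipotence.

\begin{nn}{\bf Reduction.}
Let $L(B)$ be the homotopy pullback of $Q^B\to K(\R)^B\leftarrow K(\R)$. Its points are triples
$(f,x,\omega)$, where $f\in Q^B$, $x\in K(\R)$, and $\omega$ is a homotopy from $\ell f$ to the
constant map with value $x$. Subtract from such a triple the constant triple given by its value
at a basepoint of $B$. This cancels $x$ and leaves a based map $|\simp|\to\Wh$, along which we
can pull back $\beta$. Since $\beta$ is primitive, the result is a homomorphism
$$\rho\colon\pi_0L(B)\to H^{4k}(B;\R).$$
It does not depend on the basepoint, because $B$ is connected, and it is natural in $B$.
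\end{nn}

\begin{nn}{\bf Transfer.}
\label{TRANSFER}
Let $E\to B$ be a unipotent bundle. In \cite[\S4]{BDW} its Becker-Gottlieb transfer is realized
by partitions of $E\times I$. The partition over $b\in B$ is the disjoint union of
$E\times[0,\frac13]$ and of a tubular neighborhood of a copy of $F_b$. The augmentation is
induced by embedding a normal disc bundle of $E$ in a cube. The image of the transfer in $Q^B$
is therefore
$$f_N=f(O\sqcup N,O),$$
where $N$ is a thickening of $E$. Here and below thickenings are placed in the interior of
$I^m\times[\frac13,1]$, which we identify with $\R^{m+1}$.

Let $C_E\in\UU(B)$ be the functor $\sigma\mapsto C_*(\sigma^*E)$. The quasi-isomorphisms
\begin{equation}
\label{QIS}
C_*(\sigma^*E)\to C_*(\sigma^*N)\cong C_*(\sigma^*(O\sqcup N),\sigma^*O)
\end{equation}
give a homotopy between $\ell f_N$ and $e(C_E)$.
\end{nn}

\begin{nn}{\bf The algebraic contraction.}
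\label{CONTRACTION}
A homotopy from $e(C_E)$ to the constant map with value $H_*(F)$ is built in
\cite[Thm.~6.7]{BDW} in three steps.
\begin{enumerate}
\item Let $P_qC_E$ be the Postnikov truncations of $C_E$. The map $C_E\to P_qC_E$ is a
quasi-isomorphism for large $q$, and the kernel of $P_qC_E\to P_{q-1}C_E$ maps
quasi-isomorphically to $H_q(C_E)$. This leads from $C_E$ to $H_*(C_E)$.
\item The isomorphisms $H_*(\sigma^*E)\cong H_*(F_{\sigma(0)})$ lead to the local system of
homology groups of the fibers.
\item A unipotent filtration breaks this local system into quotients which are isomorphic to
constant functors. These are reassembled into the constant functor $H_*(F)$.
\end{enumerate}
Each step consists of the homotopies (\ref{WAL CAT}) associated to quasi-isomorphisms and short
exact sequences of functors on $\simp$. Let $\omega_E$ be the concatenation of the homotopy
given by (\ref{QIS}) with these three steps.
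\end{nn}

\begin{definition}
The \emph{smooth torsion} of $E$ in degree $4k$ is
$\ts(E)=\rho(f_N,H_*(F),\omega_E)$.
\end{definition}

Here is the precise form of Theorem \ref{INTRO MAIN}.

\begin{theorem}
\label{MAIN}
For every $k>0$ the class $\ts$ is a non-trivial exotic higher torsion invariant. There is a real
number $\lambda_{4k}\neq0$ such that $\ts(E)=\lambda_{4k}\,\tik(E)$ for all unipotent bundles
$E\to B$.
\end{theorem}

We show in Theorem \ref{ADD THM} that $\ts$ is an additive exotic characteristic class.
Proportionality and the transfer axiom are deduced in Corollary \ref{TRANSFER COR}, and Theorem
\ref{NONTRIV THM} gives $\lambda_{4k}\neq0$.

\section{Additivity of the smooth torsion}
\label{ADD SEC}

In this section we prove

\begin{theorem}
\label{ADD THM}
The smooth torsion $\ts$ is an additive exotic characteristic class.
\end{theorem}

The method is to define torsion for pairs of partitions in a way that involves no contraction.

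\begin{nn}{\bf Torsion of a pair.}
Let $L'(B)$ be the homotopy pullback of
$$Q^B\overset{\ell}{\longrightarrow}K(\R)^B\overset{e}{\longleftarrow}K(\UU(B)).$$
By Lemma \ref{DEVISSAGE} the map $L(B)\to L'(B)$ induced by $c$ is a weak equivalence, so we may
regard $\rho$ as a homomorphism on $\pi_0L'(B)$.

Call a pair $M_0\subset M_1$ of bundles of partitions over $B$ \emph{unipotent} if the functor
$$C(M_1,M_0)\colon\sigma\mapsto C_*(\sigma^*M_1,\sigma^*M_0)$$
belongs to $\UU(B)$. By the definition of $\ell$, the points $f(M_1,M_0)$ and $C(M_1,M_0)$ have
the same image in $K(\R)^B$. Together with the constant homotopy they form a point of $L'(B)$.
We denote the value of $\rho$ on this point by
$$T(M_1,M_0)\in H^{4k}(B;\R).$$
If $\gamma$ is \emph{any} path in $K(\UU(B))$ from $C(M_1,M_0)$ to a point of the form $c(x)$,
then sliding along $\gamma$ moves our point into $L(B)$ and shows that
\begin{equation}
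\label{ANY PATH}
T(M_1,M_0)=\rho\bigl(f(M_1,M_0),\,x,\,e\gamma\bigr).
\end{equation}
\end{nn}

\begin{lemma}
\label{PAIR LEMMA}
The class $T$ of unipotent pairs has the following properties.
\begin{enumerate}
\item[(i)] It is natural in $B$ and invariant under isotopy.
\item[(ii)] It is invariant under stabilization and under the excisions
\textup{(\ref{EXCISION})}.
\item[(iii)] If $M_0\subset M_1$ and $M_1\subset M_2$ are unipotent, then
$$T(M_2,M_0)=T(M_1,M_0)+T(M_2,M_1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
All constructions are natural in $B$, and an isotopy is a pair over $B\times I$. This gives (i).

The group $\pi_0L'(B)$ is the fundamental group of the homotopy pullback of
$$\mathbf Q^B\longrightarrow|\wS\Ch|^B\longleftarrow|\wS\UU(B)|,$$
and a unipotent pair is a loop in the strict pullback. A stabilization or an excision is a
natural transformation of functors $\simp\to\TP[1]$, and on relative chains it induces a weak
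equivalence in $\UU(B)$. It therefore gives a homotopy of loops, which proves (ii).

A triple as in (iii) gives a functor $\simp\to\TP[2]$ and an object
$$C(M_1,M_0)\rightarrowtail C(M_2,M_0)\twoheadrightarrow C(M_2,M_1)$$
of $\wS[2]\UU(B)$. Both determine the same functor $\simp\to\wS[2]\Ch$, so they form a $2$-simplex
in the strict pullback. Its edges are the loops of the three pairs, and $\rho$ is a homomorphism.
\end{proof}

\begin{lemma}
\label{THICK LEMMA}
If $N$ is any thickening of a unipotent bundle $E$, then $\ts(E)=T(O\sqcup N,O)$.
\end{lemma}

\begin{proof}
By (\ref{NOTATION}) and Lemma \ref{PAIR LEMMA}(i),(ii), the right side does not depend on $N$.
So we may take the thickening used in (\ref{TRANSFER}). Every functor which occurs in
(\ref{QIS}) and in (\ref{CONTRACTION}) takes morphisms to quasi-isomorphisms, and its homology is
a sum of subquotients of $H_*(F)$. All these functors are thus objects of $\UU(B)$. The
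quasi-isomorphisms and short exact sequences between them define a path $\gamma$ in $K(\UU(B))$
from $C(O\sqcup N,O)$ to $c(H_*(F))$. Naturality of the constructions in (\ref{WAL CAT}) gives
$e\gamma=\omega_E$. Now apply (\ref{ANY PATH}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ADD THM}]
Thickenings are preserved by pullback, and a thickening of a linear disc bundle over $E$ is also
a thickening of $E$. By Lemmas \ref{THICK LEMMA} and \ref{PAIR LEMMA}(i), it follows that $\ts$
is natural and exotic.

Let $E=E_1\cup_{E_0}E_2$ be as in Definition \ref{ADD DEF}, and let $N$ be a thickening of $E$.
Choose a fiberwise bicollar $E_0\times[-1,1]\subset E$. For $i=1,2$ let $N_i$ be the part of $N$
lying over the union of $E_i$ and the bicollar. Round the new corners of $N_1$ and $N_2$ near the
two ends of the bicollar, and put $N_0=N_1\cap N_2$. Then $N=N_1\cup N_2$, and $N_i$ is a
thickening of $E_i$ for $i=0,1,2$. The inclusion
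$$(O\sqcup N_0\subset O\sqcup N_2)\to(O\sqcup N_1\subset O\sqcup N)$$
is an excision, so the two pairs have the same $T$. By Lemmas \ref{PAIR LEMMA}(iii) and
\ref{THICK LEMMA}, this says that $\ts(E_2)-\ts(E_0)=\ts(E)-\ts(E_1)$.
\end{proof}

\section{Uniqueness and the transfer axiom}
\label{UNIQUE SEC}

We now show that additivity and exoticness leave no freedom beyond a scalar.

\begin{theorem}
\label{UNIQUE}
The additive exotic characteristic classes in degree $4k$ form a one-dimensional real vector
space, spanned by $\tik$.
\end{theorem}

Together with Theorems \ref{ADD THM} and \ref{IK THM} this gives

\begin{corollary}
\label{TRANSFER COR}
We have $\ts=\lambda_{4k}\tik$ for some $\lambda_{4k}\in\R$. In particular, $\ts$ satisfies the
transfer axiom.
\end{corollary}

Throughout this section $n=4k$, and $t$ is an additive exotic characteristic class in degree $n$.
We need two tools. The first realizes homotopy pushouts by smooth bundles.

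\begin{lemma}
\label{PUSHOUT}
Let $E_1\leftarrow E_0\to E_2$ be continuous fiberwise maps of unipotent bundles over $B$. There
is a unipotent bundle $P\to B$ whose fiber has the homotopy type of the homotopy pushout of the
fibers, and
$$t(P)=t(E_1)+t(E_2)-t(E_0).$$
\end{lemma}

\begin{proof}
For $i=1,2$ choose thickenings $N_i\subset B\times\R^m$ of $E_i$, with $m>2\dim E_0$. By general
position the map $E_0\to N_i$ is fiberwise homotopic to a smooth fiberwise embedding into the
fiberwise interior of $N_i$. Both fiberwise normal bundles are oriented stable inverses of
$T^vE_0$, and their rank exceeds $\dim E_0$. Hence they are isomorphic as oriented bundles. Their
common disc bundle $D$ embeds with codimension zero in
$N_i\times\{0\}\subset\partial^v(N_i\times I)$. Put
$$P=(N_1\times I)\cup_D(N_2\times I).$$
This bundle has the required fiber, and $T^vP$ is orientable. Since $t$ is exotic,
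$t(N_i\times I)=t(E_i)$ and $t(D)=t(E_0)$. The formula follows by additivity.
\end{proof}

We will use two special cases, in which $B$ is regarded as a bundle with fiber a point.
\begin{itemize}
\item[--] \emph{Suspension.} The diagram $B\leftarrow E\to B$ gives a bundle whose fiber is the
unreduced suspension of $F$, and $t(P)=-t(E)$.
\item[--] \emph{Coning off.} For a compact orientable manifold $Z$, a diagram
$B\leftarrow B\times Z\to E$ gives a bundle whose fiber is the mapping cone of $Z\to F$, and
$t(P)=t(E)$.
\end{itemize}

The second tool produces maps to cone off, after a change of base which loses no information.

\begin{lemma}
\label{BASE CHANGE}
Let $Y\to B$ be a fibration whose fiber is non-empty and has finitely many components, each with
finite homotopy groups in degrees $1,\dots,n$. For every non-zero $u\in H^n(B;\R)$ there is a
compact connected manifold $B'$ and a smooth map $g\colon B'\to B$ such that $g$ lifts to $Y$ and
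$g^*u\neq0$.
\end{lemma}

\begin{proof}
The fiber has no real cohomology in degrees $1,\dots,n$. Its $H^0$ is a finite permutation
representation of $\pi_1B$, which contains the constants as a direct summand. By the Serre
spectral sequence $H^n(B;\R)\to H^n(Y;\R)$ is injective. Thus $u$ remains non-zero on some finite
connected complex mapping to $Y$. Let $B'$ be a compact manifold homotopy equivalent to this
complex. Deform $B'\to B$ to a smooth map and lift the homotopy.
\end{proof}

\begin{proposition}
\label{CONTRACTIBLE}
If $t\neq0$, then $t$ is non-zero on some bundle with contractible fibers.
\end{proposition}

\begin{proof}
Among the unipotent bundles with $t(E)\neq0$ choose one for which $d=\dim\tilde H_*(F;\Q)$ is
minimal. Suspension does not change $d$. After suspending sufficiently often we may therefore
assume, for some $j>n$, that $F$ is $(j-1)$-connected and that $\tilde H_i(F;\Q)=0$ for
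$i>2j-n-2$. The homotopy groups of $F$ are then finitely generated, and the rational Hurewicz
theorem gives
\begin{equation}
\label{HUREWICZ}
\pi_i(F)\otimes\Q\cong\tilde H_i(F;\Q)\qquad\text{for }0<i\leq2j-2.
\end{equation}

Suppose that $d>0$, and let $r$ be the largest degree with $\tilde H_r(F;\Q)\neq0$. Then
$r+n\leq2j-2$. By unipotence there is a non-zero $\pi_1B$-invariant class $x\in H_r(F;\Q)$. By
(\ref{HUREWICZ}) we may rescale $x$ so that it is represented by a map $S^r\to F$. Being
invariant, $x$ determines a class $x_b\in H_r(F_b;\Q)$ for each $b\in B$. Let $Y\to B$ be the
fibration whose fiber $Y_b$ is the space of maps $S^r\to F_b$ representing $x_b$.

The space $Y_b$ is non-empty. It has finitely many components, because by (\ref{HUREWICZ}) the
kernel of $\pi_r(F)\to H_r(F;\Q)$ is finite. For $1\leq i\leq n$, evaluation at the basepoint of
$S^r$ gives an exact sequence
$$\pi_{r+i}(F)\to\pi_i(Y_b)\to\pi_i(F)=0.$$
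Its first group is finite by (\ref{HUREWICZ}) and the choice of $r$. So Lemma \ref{BASE CHANGE}
applies to $u=t(E)$. It yields $g\colon B'\to B$ with $t(g^*E)\neq0$, and a fiberwise map
$B'\times S^r\to g^*E$ which represents $x$ on the fiber. Coning off this map gives a unipotent
bundle on which $t$ is non-zero, and whose fiber has reduced rational homology of dimension
$d-1$. This contradicts minimality.

Hence $d=0$, and by Serre's theorem all homotopy groups of $F$ are finite. By induction over
cells, the space of maps from a finite complex to $F$ has finitely many components and finite
homotopy groups. So Lemma \ref{BASE CHANGE} applies when $Y_b$ is the space of homotopy
equivalences $F\to F_b$. It yields $g\colon B'\to B$ with $t(g^*E)\neq0$, and a fiberwise map
$B'\times F\to g^*E$ which is a homotopy equivalence on fibers. Coning off this map gives the
required bundle.
\end{proof}

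\begin{proof}[Proof of Theorem \ref{UNIQUE}]
A real cohomology class of $\HH$ is the same as a compatible family of classes on its finite
connected subcomplexes, and each of these is homotopy equivalent to a compact manifold. Since $t$
is natural and exotic, its values on the disc bundles of (\ref{HCOB}) therefore define a class
$\bar t\in H^n(\HH;\R)$. A boundary connected sum is a union along a product bundle, so additivity
shows that $\bar t$ is primitive.

Assume that $t\neq0$, and let $E\to B$ be a bundle with contractible fibers and $t(E)\neq0$
(Proposition \ref{CONTRACTIBLE}). Take a thickening $N\subset B\times\R^m$ of $E$ with $m\geq6$
and with normal discs of dimension at least $3$. The fibers of $N$ are contractible and have
simply connected boundary, so they are discs by the $h$-cobordism theorem. Choose a smooth
section through their interiors. Small round balls about this section form a subbundle
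$B\times D^m\subset N$. The disc bundle $N\times I$, with $B\times D^m$ embedded in
$N\times\{0\}$, is classified by a map $B\to\HH$. This map pulls $\bar t$ back to
$t(N\times I)=t(E)$. Hence $\bar t\neq0$.

The rational homology of a connected homotopy associative $H$-space is generated as an algebra by
spherical classes \cite[Appendix]{MM}, and a primitive cohomology class vanishes on products of
classes of positive degree. Thus $\bar t$ is non-zero on $\pi_n\HH$. We have shown that the linear
map
$$t\longmapsto\bar t\,|_{\pi_n\HH}\in\operatorname{Hom}(\pi_n\HH,\R)$$
is injective on additive exotic classes. Its target is one-dimensional by Corollary \ref{RANK},
and its source contains $\tik\neq0$ by Theorem \ref{IK THM}.
\end{proof}

\section{Nontriviality of the smooth torsion}
\label{NONTRIV SEC}

It remains to see that $\lambda_{4k}\neq0$. The bundle which shows this is again supplied by
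Corollary \ref{RANK}.

\begin{theorem}
\label{NONTRIV THM}
There is a unipotent bundle $N\to S^{4k}$ with $\ts(N)\neq0$.
\end{theorem}

\begin{proof}
Put $B=S^{4k}$. By Corollary \ref{RANK} there is a based map $h\colon B\to\HH$ with
$(wh)^*\beta\neq0$. Represent $h$ by a bundle $M$ of partitions which are $h$-cobordisms. Use in
(\ref{ANY PATH}) the path $\gamma$ given by the weak equivalence $0\to C(M,O)$. Then $e\gamma$ is
the null-homotopy by which $w$ was defined, so
$$T(M,O)=(wh)^*\beta\neq0.$$

To turn this into the torsion of a bundle, we detach $M$ from $O$. Choose concentric cubes
$X\subset\operatorname{int}X'$ in the interior of $I^m$ such that all fibers of $M$ agree with $O$
outside $X\times I$. Take an isotopy of $I^m\times I$, supported in the interior, which moves points
only upward in the last coordinate and carries $X'\times\{\frac13\}$ to $X'\times\{\frac12\}$. It
moves $O\subset M$ through pairs of partitions to a pair $O'\subset M'$. Let
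$N_0=B\times X'\times[\frac25,\frac12]$, with corners rounded away from $X\times\{\frac12\}$, and
let
$$N=N_0\cup(M'\smallsetminus O').$$
This is a bundle, since it agrees with $M'$ near the closure of $M'\smallsetminus O'$ and with
$N_0$ elsewhere. The inclusion
$$(O\sqcup N_0\subset O\sqcup N)\to(O'\subset M')$$
is an excision. In particular the fibers of $N$ are acyclic, so $N$ is unipotent. Both $N$ and
$N_0$ are their own thickenings, and $N_0$ is a product bundle. Lemmas \ref{PAIR LEMMA} and
\ref{THICK LEMMA} now give
$$T(M,O)=T(M',O')=\ts(N)-\ts(N_0)=\ts(N).\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{MAIN}.

\begin{remark}
\label{ORIENT}
Orientability of $T^vE$ is the standing assumption of \cite{IgAx}, but Sections \ref{DWW SEC} and
\ref{ADD SEC} do not use it. Without it $\ts$ is still additive and invariant under passing to
linear disc bundles. A thickening $N$ of any unipotent bundle $E$ has trivial vertical tangent
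bundle, so $\ts(E)=\ts(N)=\lambda_{4k}\tik(N)$. The transfer formula for a sphere bundle over $E$
follows from the formula for its pullback to $N$, because the Becker-Gottlieb transfer is a fiber
homotopy invariant.
\end{remark}

\end{document}
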